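# The sharpened Helgason–Johnson bound for exceptional groups, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong sharpened the Helgason–Johnson bound for the exceptional Lie groups by a computer enumeration of $K$-types. We prove all of his bounds by hand, and six of the constants come out smaller. The main tool is an inequality obtained by applying Bessel's inequality to a two-step nilpotent subgroup.

## 1. Introduction

Let $G$ be a connected noncompact simple Lie group with finite center, and let $\pi$ be an irreducible unitary representation of $G$. Let $\nu$ be the continuous part of its Langlands parameter. Up to conjugacy, $\operatorname{Re}\nu$ is the same in Langlands' classification and in Vogan's classification by lowest $K$-types [V, §6.6].

The Helgason–Johnson bound [HJ], in the general form of [BW, IV.5.2], says that $\|\operatorname{Re}\nu\|\le\|\rho\|$. Dong [D] sharpened it for exceptional groups. We use his normalization: long restricted roots have squared length $2$, except in type $G_2$, where it is $6$, and for $E_{6(-26)}$ and $F_{4(-20)}$, where it is $1$.

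**Theorem.** *If $G$ is exceptional and $\pi$ is infinite-dimensional, then $\|\operatorname{Re}\nu\|^2\le B(G)$, with $B(G)$ as follows. Where Dong's constant differs, it is shown in parentheses.*

| $G$ | $B(G)$ | $G$ | $B(G)$ | $G$ | $B(G)$ |
|---|---|---|---|---|---|
| $G_2(\mathbb C)$ | 24 (26) | $G_{2(2)}$ | 6 (51/8) | $F_{4(-20)}$ | 81/4 |
| $F_4(\mathbb C)$ | 78 | $F_{4(4)}$ | 39/2 | $E_{6(-26)}$ | 16 (37) |
| $E_6(\mathbb C)$ | 168 (170) | $E_{6(6)}$ | 42 | $E_{6(2)}$ | 42 |
| $E_7(\mathbb C)$ | 462 (464) | $E_{7(7)}$ | 231/2 | $E_{7(-5)}$ | 227/2 |
| $E_8(\mathbb C)$ | 1520 (1522) | $E_{8(8)}$ | 380 | $E_{8(-24)}$ | 723/2 |

*For the Hermitian forms $E_{6(-14)}$ and $E_{7(-25)}$ the constants are $73$ and $371/2$, and $\pi$ may also be trivial.*

This contains Theorems 1.1, 1.2 and 6.1 of [D]. The quantity bounded there is $\langle\nu,\nu\rangle=\|\operatorname{Re}\nu\|^2-\|\operatorname{Im}\nu\|^2$, so a bound on $\|\operatorname{Re}\nu\|^2$ is at least as strong.

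**Previous work.** The proof in [D] is the only one I know. It applies the Dirac inequality along Vogan pencils, reduces to the unitarily small $K$-types, and maximizes over these by machine. There are 950,077 of them for $E_8(\mathbb C)$, and for $E_{8(8)}$ the search runs over 135 chambers. The reduction uses a conjecture that is checked for exceptional groups in [D] and proved for classical groups in [DDX]. Ying and Dong [YD1, YD2] have extended the method to some classical groups.

**What is new.** We attach to $\pi$ a single exponent $\delta$ and prove a lower bound for it (Proposition 2). The constants then follow from short root calculations, all of which are written out below. We need no pencils, no unitarily small $K$-types and no machine computation. The Dirac inequality appears only for $F_{4(-20)}$, where we evaluate it at four weights.

Extracting decay of matrix coefficients from nilpotent subgroups is an idea of Howe [H]. It was used to study $L^p$ decay for exceptional groups by Li–Zhu [LZ], Loke–Savin [LS] and Salmasian [S]. Oh [O] proved general pointwise decay bounds. Our improvements in real rank two are of the kind her bounds give, and I claim no priority for those.

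## 2. The exponent $\delta$

Write $\mathfrak g$ for the real Lie algebra of $G$. Let $G=KAN$ and $M=Z_K(A)$, and let $\bar N$ be opposite to $N$. Let $\Sigma$ be the restricted root system, with multiplicities $m_\gamma$ (see [K, Appendix C]), and put $\rho=\frac12\sum_{\gamma>0}m_\gamma\gamma$. We identify $\mathfrak a$ with $\mathfrak a^*$. We write $x\ge y$ if $x-y$ is a nonnegative combination of simple roots. Equivalently, $x(H)\ge y(H)$ for all dominant $H$.

Let $\mathcal H$ be the Hilbert space of $\pi$, with inner product $(\cdot,\cdot)$ and smooth vectors $\mathcal H^\infty$. We use three general theorems.

* **Langlands and Casselman** [W, §§5.4, 3.8]. The $(\mathfrak g,K)$-module of $\pi$ embeds in $\operatorname{Ind}_{M_1A_1\bar N_1}^G(\sigma\otimes e^\nu)$, where $\sigma$ is tempered and $\operatorname{Re}\nu\in\mathfrak a_1\subset\mathfrak a$ is dominant. In turn, $\sigma$ embeds in a principal series. Hence $\pi$ embeds in some $\operatorname{Ind}_{MA\bar N}^G(\tau\otimes e^\lambda)$ with $\lambda|_{\mathfrak a_1}=\nu$.
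* **Casselman–Wallach** [W, §11.6]. Such an embedding extends to a continuous $G$-map on smooth vectors.
* **Howe–Moore** [HM]. If $\pi$ is nontrivial, its matrix coefficients vanish at infinity.

Evaluation at the identity gives a nonzero continuous linear map $\ell:\mathcal H^\infty\to V_\tau$ with
$$\ell(\pi(\bar n k e^H)v)=e^{(\lambda-\rho)(H)}\tau(k)\ell(v)\qquad(\bar n\in\bar N,\ k\in M,\ H\in\mathfrak a).\tag{1}$$
Put $\delta=\rho-\operatorname{Re}\lambda$. If $\delta\ge x$, then
$$\|\operatorname{Re}\nu\|^2=\langle\operatorname{Re}\nu,\rho-\delta\rangle\le\langle\operatorname{Re}\nu,\rho-x\rangle .$$
By Cauchy–Schwarz,
$$\delta\ge x\quad\Longrightarrow\quad\|\operatorname{Re}\nu\|\le\|\rho-x\|.\tag{2}$$
So we need lower bounds for $\delta$. The next lemma derives them from upper bounds for matrix coefficients.

**Lemma 1.** *If $v\in\mathcal H^\infty$ and $\ell(v)\ne0$, there are $w\in\mathcal H$ and a neighborhood $U$ of $1$ in $G$ such that*
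$$|(\pi(ge^H)v,w)|\ge e^{-\delta(H)}\qquad\text{for all $g\in U$ and all dominant $H$.}$$

*Proof.* Compose $\ell$ with a linear form to get a scalar functional $\ell_0$ with $\ell_0(v)=2$. An element $g$ near $1$ factors as $\bar nke^{H_0}n\in\bar NMAN$, with all factors near $1$. By (1),
$$e^{(\rho-\lambda)(H)}\ell(\pi(ge^H)v)=e^{(\lambda-\rho)(H_0)}\tau(k)\,\ell(\pi(e^{-H}ne^H)v).$$
For dominant $H$, the map $\operatorname{Ad}(e^{-H})$ does not expand $\mathfrak n$. So the right side is close to $\ell(v)$, uniformly in $H$. We can therefore choose $U$ such that $e^{(\rho-\lambda)(H)}\ell_0(\pi(ge^H)v)$ has real part at least $1$ for all $g\in U^2$ and all dominant $H$.

Take $h\ge0$ in $C_c^\infty(U)$ with integral $1$. Since $\pi(h):\mathcal H\to\mathcal H^\infty$ is continuous, $\ell_0\circ\pi(h)=(\cdot,w)$ for some $w\in\mathcal H$. This $w$ has the required property. ∎

Matrix coefficients are bounded, so $\delta\ge0$, and (2) gives $\|\operatorname{Re}\nu\|\le\|\rho\|$. This settles the two Hermitian forms. In terms of orthogonal long roots $\gamma_i$, their $\rho$ is $\frac12(11\gamma_1+5\gamma_2)$ and $\frac12(17\gamma_1+9\gamma_2+\gamma_3)$, of squared length $73$ and $371/2$.

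From now on $\pi$ is nontrivial. Expand $\delta=\sum d_j\alpha_j$ in simple roots. Lemma 1 and Howe–Moore show that **every $d_j$ is positive**. Since $\|\delta\|^2=\sum d_j\langle\delta,\alpha_j\rangle$, the set
$$S=\{\alpha\text{ simple}:\langle\delta,\alpha\rangle>0\}$$
is nonempty.

## 3. The main estimate

Assume that $\Sigma$ is reduced. If it has only one root length, all roots count as long. For a positive root $\beta$, put
$$R_\beta=\{\gamma>0:\langle\gamma,\beta^\vee\rangle=-1\},\qquad \xi_\beta=\frac12\sum_{\gamma\in R_\beta}m_\gamma\gamma .$$

**Proposition 2.** *Let $\beta$ be a positive long root or, if $\Sigma\ne G_2$, any simple root. If $\langle\delta,\beta\rangle>0$, then $\delta\ge\xi_\beta$.*

*Proof.* The eigenspaces of $\operatorname{ad}\beta^\vee$ give a grading $\mathfrak g=\bigoplus_{|j|\le2}\mathfrak g(j)$. Put $\mathfrak w=\mathfrak g(1)$ and $\mathfrak z=\mathfrak g(2)$. Then $[\mathfrak w,\mathfrak w]\subset\mathfrak z$, and $\mathfrak z$ is central in $\mathfrak w+\mathfrak z$. Let $\Omega$ be the open set of $\chi\in\mathfrak z^*$ for which the form $\chi([\cdot,\cdot])$ on $\mathfrak w$ is nondegenerate.

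For a Schwartz function $\phi(\chi)=\int_{\mathfrak z}\hat\phi(z)e^{i\chi(z)}dz$ on $\mathfrak z^*$, put
$$T_\phi=\int_{\mathfrak z}\hat\phi(z)\pi(e^z)\,dz.$$
This operator preserves $\mathcal H^\infty$, because $\operatorname{Ad}(e^z)$ is polynomial in $z$. It commutes with $\mathfrak w+\mathfrak z$, and $ZT_\phi=T_{i\chi(Z)\phi}$ for $Z\in\mathfrak z$.

We will find a vector $v=T_\phi y$ with $\ell(v)\ne0$ whose translates along $\mathfrak w$ are almost orthogonal.

**Step 1.** *If $\chi$ vanishes on $\mathfrak z\cap\bar{\mathfrak n}$ but not on $\mathfrak g_\beta$, then $\chi\in\Omega$.*

The Killing form represents $\chi$ by some $Y\in\mathfrak g(-2)\cap\bar{\mathfrak n}$ whose component $Y_0\in\mathfrak g_{-\beta}$ is nonzero. We must show that $\operatorname{ad}Y$ is injective on $\mathfrak w$. The map $\operatorname{ad}Y_0$ is injective there, because $Y_0$ and $\beta^\vee$ belong to an $\mathfrak{sl}_2$-triple.

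If $\beta$ is long, then $Y=Y_0$. If $\beta$ is simple, then $Y_0$ has height $-1$ and the other components of $Y$ have smaller height. If $X_0$ is the top-height component of a nonzero $X\in\mathfrak w$, the top-height component of $[Y,X]$ is then $[Y_0,X_0]\ne0$.

**Step 2.** *There are $\phi\in C_c^\infty(\Omega)$ and $y\in\mathcal H^\infty$ with $\ell(T_\phi y)\ne0$.*

Suppose not. For $y\in\mathcal H^\infty$, consider the smooth function $f(z)=\ell(\pi(e^z)y)$ on $\mathfrak z$. Since $\ell$ is continuous and $\operatorname{Ad}(e^z)$ is polynomial, $f(z)=O((1+|z|)^q)$ for an integer $q$ independent of $y$.

The Fourier transform of $f$ is the tempered distribution $\phi\mapsto\ell(T_\phi y)$, which vanishes on $\Omega$ by assumption. By (1), $f$ is invariant under translation by $\mathfrak z\cap\bar{\mathfrak n}$. So every $\chi$ in the support of the Fourier transform vanishes on $\mathfrak z\cap\bar{\mathfrak n}$, and hence on $\mathfrak g_\beta$ by Step 1.

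Fix $0\ne Z\in\mathfrak g_\beta$. A tempered distribution supported on the hyperplane $\chi(Z)=0$ is killed by a power of $\chi(Z)$. Thus $t\mapsto f(tZ)$ is a polynomial, of degree at most $q$. As $y$ was arbitrary, $\ell\circ Z^{q+1}=0$.

By (1), under the dual action $\ell$ is killed by $\mathfrak g_{-\beta}$ and has $\mathfrak a$-weight $\rho-\lambda$. It is therefore a lowest weight vector of a finite-dimensional module for the $\mathfrak{sl}_2$ containing $Z$ and $\beta^\vee$. This forces $\langle\delta,\beta^\vee\rangle\le0$, contrary to hypothesis.

Fix $v=T_\phi y$ as in Step 2.

**Step 3.** *For every $r$ there is $C_r$ with $|(\pi(e^{X+z})v,v)|\le C_r(1+|X|)^{-r}$ for all $X\in\mathfrak w$ and $z\in\mathfrak z$.*

Write $X=\sum x_jX_j$ in a basis of $\mathfrak w$, and put $g=e^{X+z}$. Then $[\pi(g),X_j]=\pi(g)[X,X_j]$. On $\Omega$, the matrix $\big(i\chi([X_j,X_k])\big)$ has a smooth inverse $(b_{jk})$. Hence, for $\psi\in C_c^\infty(\Omega)$,
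$$x_k\,\pi(g)T_\psi=\sum_j[\pi(g),X_j]\,T_{b_{jk}\psi}.$$
Consider the span of the functions $g\mapsto(\pi(g)T_\psi y_1,y_2)$, with $\psi\in C_c^\infty(\Omega)$ and $y_1,y_2\in\mathcal H^\infty$. The identity shows that this span is stable under multiplication by each $x_k$. All its members are bounded, which proves the claim.

**Step 4.** *Bessel's inequality.*

Put $\mathfrak u=\mathfrak w\cap\bar{\mathfrak n}=\bigoplus_{\gamma\in R_\beta}\mathfrak g_{-\gamma}$. By Step 3, $|(\pi(e^X)v,\pi(e^{X'})v)|\le C_r(1+|X-X'|)^{-r}$. By Young's inequality, the map $F\mapsto\int_{\mathfrak u}F(X)\pi(e^X)v\,dX$ is bounded from $L^2(\mathfrak u)$ to $\mathcal H$. So is its adjoint:
$$\int_{\mathfrak u}|(\pi(e^X)v,w')|^2dX\le C\|w'\|^2\qquad(w'\in\mathcal H).$$
Take $w$ from Lemma 1. The determinant of $\operatorname{Ad}(e^H)$ on $\mathfrak u$ is $e^{-2\xi_\beta(H)}$. So there is $c>0$ such that, for all dominant $H$,
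$$
\begin{aligned}
c\,e^{-2\delta(H)}&\le\int_{\mathfrak u}|(\pi(e^Xe^H)v,w)|^2dX\\
&=e^{-2\xi_\beta(H)}\int_{\mathfrak u}|(\pi(e^{X})v,\pi(e^{-H})w)|^2dX\le C\|w\|^2e^{-2\xi_\beta(H)}.
\end{aligned}
$$
Replacing $H$ by $tH$ and letting $t\to\infty$ gives $\delta(H)\ge\xi_\beta(H)$. ∎

Sections 4 and 5 use only Proposition 2 and the positivity of the $d_j$. For a complex group, $\rho$ and all the $\xi_\beta$ are twice those of the split form. The argument for the split form therefore applies to $\delta/2$ and gives four times the constant. This covers $F_4(\mathbb C)$ and $E_n(\mathbb C)$.

## 4. Restricted root systems $E_n$ and $A_2$

**Lemma 3.** *Let $\Sigma$ be simply laced of rank at least $2$, and let $\omega$ be dominant. Suppose that for each simple root $\alpha$, the vector $\xi_\alpha$ is congruent modulo $\mathbb R\alpha$ to a vector $\ge\omega$. Then $\delta\ge\omega$.*

*Proof.* By Proposition 2, each $\alpha\in S$ makes all coefficients of $\delta-\omega$ nonnegative, except possibly that of $\alpha$. So if the lemma fails, then $S=\{\alpha\}$ and $\delta-\omega=x-c\alpha$, where $c>0$ and $x\ge0$ does not involve $\alpha$. For each simple $\alpha'\ne\alpha$ we have $\langle\delta-\omega,\alpha'\rangle\le0$, that is,
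$$\langle x,\alpha'\rangle\le c\langle\alpha,\alpha'\rangle\le0.$$
Hence $\|x\|^2\le0$, so $x=0$. But then the first inequality fails when $\alpha'$ is a neighbor of $\alpha$. ∎

**The group $E_{6(-26)}$.** Here $\Sigma=A_2$ with multiplicity $8$, so $\xi_{\alpha_1}=4\alpha_2$ and $\xi_{\alpha_2}=4\alpha_1$. Lemma 3 applies with $\omega=4(\alpha_1+\alpha_2)=\rho/2$. By (2), $\|\operatorname{Re}\nu\|^2\le16$.

**The split groups $E_{n(n)}$.** Let $a_0$ be the branch node of the Dynkin diagram, $b_1,b_2,b_3$ its neighbors, and $\omega$ its fundamental weight. Let $a_0,a_1,a_2,\dots$ be the simple roots along any arm. We claim that
$$\xi_{a_r}\equiv\eta_r:=\omega+a_1+2a_2+\dots+ra_r\pmod{\mathbb Ra_r}.\tag{3}$$

First let $r=0$. The hyperplane $a_0^\perp$ is spanned by the simple roots orthogonal to $a_0$ and the three roots $a_0+b_i+b_j$ with $i<j$. We compare $\xi_{a_0}$ and $\omega$ on these.

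* Reflection in a simple root orthogonal to $a_0$ permutes $R_{a_0}$. So $\xi_{a_0}$ is orthogonal to that root, as is $\omega$.
* Reflection in $a_0+b_i+b_j$ permutes the members of $R_{a_0}$ outside the $D_4$ spanned by $a_0,b_1,b_2,b_3$. The members inside are $b_1,b_2,b_3$ and $a_0+b_1+b_2+b_3$. Their half-sum has inner product $1$ with $a_0+b_i+b_j$, as does $\omega$.

For the inductive step, put $a=a_r$, $a'=a_{r+1}$ and $s=s_as_{a'}$. Then $sa=a'$ and $sa'=-a-a'$. Also, $s$ preserves the sign of every root outside the span of $a$ and $a'$. So $s$ maps $R_a\setminus\{a'\}$ onto $R_{a'}\setminus\{a\}$, which gives
$$\xi_{a'}=s\xi_a+a+\tfrac12a'.$$
Since $\langle\eta_r,a+a'\rangle=(r+1)-r=1$, we have $s\eta_r\equiv\eta_r-a$ modulo $\mathbb Ra'$. Thus $\xi_{a'}\equiv\eta_r\equiv\eta_{r+1}$ modulo $\mathbb Ra'$, proving (3).

Lemma 3 now gives $\delta\ge\omega$. For $n=6,7,8$, the value of $\|\rho-\omega\|^2=\|\rho\|^2-2\langle\rho,\omega\rangle+\|\omega\|^2$ is
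$$78-42+6=42,\qquad \tfrac{399}2-96+12=\tfrac{231}2,\qquad 620-270+30=380.$$
By (2), the theorem holds for these groups.

## 5. Restricted root system $F_4$

For $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$ and $E_{8(-24)}$, long roots have multiplicity $1$ and short roots have multiplicity $m=1,2,4,8$ respectively. Take
$$\alpha_1=e_2-e_3,\quad\alpha_2=e_3-e_4,\quad\alpha_3=e_4,\quad\alpha_4=\tfrac12(1,-1,-1,-1),$$
so that $\rho=(3,2,1,0)+\frac m2(5,1,1,1)$. Square brackets denote coefficients with respect to the simple roots. We have $me_1=[m,2m,3m,2m]$, and we put
$$\omega=\left(\tfrac m2+1,\,1,\,\tfrac m2,\,0\right)=\left[\tfrac m2+2,\ \tfrac{3m}2+3,\ 2m+4,\ m+2\right].$$
We apply Proposition 2 to six roots.

| $\beta$ | long roots in $R_\beta$ | short roots in $R_\beta$ | $\xi_\beta$ |
|---|---|---|---|
| $\alpha_1$ | $e_1-e_2,\ e_1+e_3,\ e_3\pm e_4$ | $e_3,\ \frac12(1,-1,1,\pm1)$ | $\omega-\frac{m+3}2\alpha_1$ |
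| $\alpha_2$ | $e_i-e_3,\ e_i+e_4\ (i=1,2)$ | $e_4,\ \frac12(1,\pm1,-1,1)$ | $\omega-(m+1)\alpha_2$ |
| $\alpha_3$ | none | $\frac12(1,\pm1,\pm1,-1)$ | $me_1-m\alpha_3$ |
| $\alpha_4$ | none | $e_2,\ e_3,\ e_4,\ \frac12(1,1,1,1)$ | $me_1-\frac{3m}2\alpha_4$ |
| $e_1-e_2$ | $e_2\pm e_3,\ e_2\pm e_4$ | $e_2$ | $(\frac m2+2)e_2$ |
| $e_2+e_3$ | $e_1-e_2,\ e_1-e_3$ | $\frac12(1,-1,-1,\pm1)$ | $(\frac m2+1)e_1-\frac{m+1}2(e_2+e_3)$ |

For $j=1,2,3,4$, the condition $\alpha_j\notin S$ reads respectively
$$d_2\ge2d_1,\qquad d_3\ge2d_2-d_1,\qquad d_4\ge2(d_3-d_2),\qquad d_3\ge2d_4.\tag{4}$$
If $S$ contains a short root, the table gives $d_1\ge m$. We now compare $\delta$ with $\omega$, one coefficient at a time.

**(a) $d_1\ge\frac m2+2$ and $d_4\ge m+2$.** Write $\delta=\sum\delta_ie_i$, so that $d_1=\delta_1+\delta_2$ and $d_4=2\delta_1$. If $\delta_1>\delta_2$, the root $e_1-e_2$ gives the first bound. If $\delta_2>0$, one of the roots $e_2\pm e_3$ gives the second. At least one of these two conditions holds, since $\delta_1>0$. If the first fails, then $d_1\ge d_4\ge m+2$. If the second fails, then $d_4\ge2d_1\ge m+4$.

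**(b) $d_3\ge2m+4$.** If $S$ contains a long root, this follows from the table. Otherwise $S$ contains a short root, and (4) gives
$$d_3\ge3d_1\ge m+2\left(\tfrac m2+2\right).$$

**(c) $d_2\ge\frac{3m}2+3$ if $m\neq4$, and $d_2\ge8$ if $m=4$.** If $\alpha_1\in S$, use the table. If $S$ contains no short root, then (4) and (b) give $d_2\ge\frac34d_3\ge\frac{3m}2+3$. In the remaining case $d_2\ge2d_1\ge\max(m+4,2m)$, which suffices.

Thus $\delta\ge\omega$ when $m\ne4$. The vector
$$\rho-\omega=\left(2m+2,\ \tfrac m2+1,\ 1,\ \tfrac m2\right)$$
has squared length $39/2$ for $m=1$ and $42$ for $m=2$. These two cases follow from (2).

For $m=4,8$, put $\omega'=\omega-\frac{m-2}4\alpha_2\le\omega$. Then $\rho-\omega'$ is $(10,3,\frac32,\frac32)$ or $(18,5,\frac52,\frac52)$, of squared length $227/2$ or $723/2$. So we are done whenever $\delta\ge\omega'$.

This leaves only $m=4$ with $8\le d_2<17/2$. If $\alpha_3\in S$, the table gives $d_4\ge8$. Otherwise (4) and (b) give $d_4>7$. In both cases $\delta\ge x:=[4,8,12,7]$. The vector $\rho-x=\frac12(19,7,5,3)$ has squared length $111<227/2$, so (2) applies again.

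## 6. Restricted root system $G_2$

Put $\mathbb F=\mathbb R$ for $G_{2(2)}$ and $\mathbb F=\mathbb C$ for $G_2(\mathbb C)$. All roots have multiplicity $m=\dim_{\mathbb R}\mathbb F$. Let $\alpha_1$ be short and $\alpha_2$ long, and put $\theta=3\alpha_1+2\alpha_2$. We first show that $\delta\ge m\theta/2$, by Howe's classical argument for $SL_2\ltimes\mathbb F^2$ (compare [HT, Ch. V]).

Let $L$ be the connected subgroup whose Lie algebra $\mathfrak{sl}_2(\mathbb F)$ is generated by $\mathfrak g_{\pm\theta}$. It acts by the standard representation on the abelian algebra $\mathfrak y=\mathfrak g_{\alpha_2}\oplus\mathfrak g_{\alpha_2-\theta}$. Let $E$ be the spectral measure of $\pi|_{\exp\mathfrak y}$ on $\mathfrak y^*\cong\mathbb F^2$. By Howe–Moore, $E(\{0\})=0$.

The sector $C_s=\{e^s\le|\eta_1/\eta_2|<e^{s+1}\}$ has rotation-invariant measure $O(e^{-m|s|})$ in $\mathbb P^1(\mathbb F)$. Since $K\cap L$ is transitive on $\mathbb P^1(\mathbb F)$, Fubini's theorem gives
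$$\int_{K\cap L}\|E(C_s)\pi(k)y\|^2dk\le Ce^{-m|s|}\|y\|^2\qquad(y\in\mathcal H).$$
Choose a $K$-finite $v$ with $\ell(v)\ne0$. Summing this inequality over an orthonormal basis of the $K$-span of $v$ gives $\|E(C_s)v\|^2=O(e^{-m|s|})$. In the same way, the coordinate axes carry no spectral mass of $v$. Thus $v=\sum_{s\in\mathbb Z}E(C_s)v$.

The element $e^H$ carries $C_s$ to $C_{s-\theta(H)}$. With $w$ from Lemma 1 and $H$ dominant, Cauchy–Schwarz gives
$$
\begin{aligned}
c\,e^{-\delta(H)}\le\int_{K\cap L}|(\pi(ke^H)v,w)|\,dk&\le C'\sum_{s\in\mathbb Z}e^{-\frac m2(|s|+|s-\theta(H)|)}\\
&\le C''(1+\theta(H))\,e^{-\frac m2\theta(H)} .
\end{aligned}
$$
Hence $\delta\ge m\theta/2$, and in particular $d_2\ge m$.

Now $R_{\alpha_2}=\{\alpha_1,\,3\alpha_1+\alpha_2\}$. If $\alpha_2\in S$, Proposition 2 gives $d_1\ge2m$. If $\alpha_2\notin S$, then $d_1\ge2d_2\ge2m$. So $\delta\ge m(2\alpha_1+\alpha_2)=\rho-m\theta$, and (2) gives $\|\operatorname{Re}\nu\|^2\le6m^2$.

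## 7. The rank-one group $F_{4(-20)}$

Here we use the Dirac inequality, as Dong does, but the calculation can be done by hand. The maximum formula for $I(\mu)$ below also appears in [YD2].

We have $K=\mathrm{Spin}(9)$ and $\rho_c=\frac12(7,5,3,1)$. Put $\beta_1=\frac12(1,-1,-1,1)$ and $\beta_2=\frac12(-1,1,1,1)$. The dominant chamber of $K$ is the union of three closed chambers of $F_4$. One is $\mathcal C_0$, with simple roots $e_2-e_3,\ e_3-e_4,\ \beta_1,\ \beta_2$. The others are $s_{\beta_1}\mathcal C_0$ and $s_{\beta_2}\mathcal C_0$. Their half-sums of positive noncompact roots are, respectively,
$$\rho_n=\tfrac12(3,1,1,1),\qquad(1,1,1,0),\qquad(2,0,0,0).$$

Let $\Lambda$ be the infinitesimal character of $\pi$, and write $\{\eta\}$ for the $K$-dominant conjugate of $\eta$. We use two standard facts.

* **Dirac inequality** [P, PRV]. For every $K$-type $\mu$ of $\pi$ and each $\rho_n$, we have $\langle\Lambda,\Lambda\rangle\le\|\{\mu-\rho_n\}+\rho_c\|^2$.
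* **Vogan's parameters** [V, Ch. 6; SV]. Let $\mu$ be a lowest $K$-type, and choose $(\mathcal C,\rho_n)$ with $\mu+2\rho_c\in\mathcal C$. Let $\lambda_a$ be the point of $\mathcal C$ nearest to $y=\mu+\rho_c-\rho_n$. Then $\langle\Lambda,\Lambda\rangle=\|\lambda_a\|^2+\langle\nu,\nu\rangle$.

The Casimir eigenvalue is real and the real rank is one, so $\nu$ is real or purely imaginary. We may assume it is real. Since $\mathcal C$ is a convex cone, $\|y\|^2-\|\lambda_a\|^2=\operatorname{dist}(y,\mathcal C)^2$. The two facts give
$$\|\nu\|^2\le\operatorname{dist}(y,\mathcal C)^2+I(\mu),\tag{5}$$
where
$$I(\mu)=2\big\langle\rho_c,\{\mu-\rho_n\}-(\mu-\rho_n)\big\rangle=2\max_{w\in W_K}\langle w\rho_c-\rho_c,\ \mu-\rho_n\rangle.$$

**Suppose $\mu+2\rho_c\notin\mathcal C_0$.** Then $\mu+2\rho_c$ is regular and integral, so $y\in\mathcal C$. If $\mathcal C=s_{\beta_1}\mathcal C_0$, then $\mu_3>\mu_4$. If $\mathcal C=s_{\beta_2}\mathcal C_0$, then $\mu_1>\mu_2+2$. In both cases $\mu-\rho_n$ is $K$-dominant, and (5) gives $\nu=0$.

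**Suppose $\mu+2\rho_c\in\mathcal C_0$.** Then $y=\mu+(2,2,1,0)$. Its pairings with the two compact simple coroots are at least $1$. Its pairings with $\beta_1^\vee$ and $\beta_2^\vee$ are integers $\ge-1$ with sum $2\mu_4\ge0$. So one of $y$, $y+\frac12\beta_1$, $y+\frac12\beta_2$ lies in $\mathcal C_0$, and $\operatorname{dist}(y,\mathcal C_0)^2\le\frac14$.

The maximum formula shows that $I$ does not increase when a dominant weight is added to $\mu$. At the fundamental weights
$$(1,0,0,0),\quad(1,1,0,0),\quad(1,1,1,0),\quad\tfrac12(1,1,1,1),$$
its values are $16,11,8,14$. So if $\mu\ne0$, then $\|\nu\|^2\le16+\frac14<\frac{81}4$.

If $\mu=0$, then $\|\lambda_a\|^2\ge9-\frac14$. Since $\pi$ is nontrivial, $\mathfrak p$ does not kill its $K$-fixed vector. So $\pi$ contains the $K$-type $\mathfrak p_{\mathbb C}$, of highest weight $\frac12(1,1,1,1)$. The Dirac inequality gives $\langle\Lambda,\Lambda\rangle\le\|e_1+\rho_c\|^2=29$. Hence $\|\nu\|^2\le29-\frac{35}4=\frac{81}4$.

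This completes the proof of the theorem. ∎
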